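\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,theorem}

\newcommand\rk{\operatorname{rk}}
\newcommand\tr{\operatorname{tr}}
\newcommand\E{\mathbb{E}}
\newcommand\cX{{\mathcal X}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\eps{\varepsilon}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{theorem}{Theorem.}[section]
\newtheorem{lemma}[theorem]{Lemma.}
\newtheorem{corollary}[theorem]{Corollary.}}

\def\proof{\noindent{{\sl Proof. }}}
\def\qed{\nobreak\hfill$\square$\medbreak}

\newcommand\lref[1]{Lemma~\ref{lem:#1}}
\newcommand\tref[1]{Theorem~\ref{thm:#1}}
\newcommand\sref[1]{Section~\ref{sec:#1}}

\title{Colouring an Orthogonality Graph\\ with Limited Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two players receive $\pm1$-vectors of length $n=2^k$. Without communicating, they must give equal answers to
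equal vectors and different answers to orthogonal ones. If they share $k$ EPR pairs, then answers of $k$ bits
are enough. Godsil and Newman proved that for $k\geq4$ such short answers require some entanglement. We prove
that they require all $k$ pairs. Moreover, with $k-1$ pairs the shortest possible answers have
$(\gamma+o(1))2^k$ bits, where $\gamma=\frac14\log_2\frac{27}{16}$, just as with no entanglement at all. The
main tool is a lower bound on the rank of matrices that vanish on orthogonal pairs.
\end{abstract}

\section{Introduction and Background}

This paper is about the amount of entanglement needed to colour an orthogonality graph.

Let $\Omega_n$ be the graph on $\{\pm1\}^n$ in which orthogonal vectors are adjacent. It is bipartite unless
$n$ is a multiple of four, so we assume throughout that $n$ is such a multiple. A \emph{quantum colouring} of
dimension $d$ assigns an orthogonal projection $P^a_x$ on $\mathbb{C}^d$ to each vertex $x$ and colour $a$, so
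that
\[ \sum_a P^a_x=I,\qquad P^a_xP^a_y=0\quad\text{when $x$ and $y$ are adjacent}. \]
We write $\chi_d$ for the least number of colours in such a colouring. Thus $\chi_1$ is the chromatic number
$\chi$, and $\chi_d\leq\chi$.

Godsil and Newman~\cite{GN} proved that $\chi_1(\Omega_n)=n$ only for $n\leq8$. We extend this in two ways.
First, for $n\geq12$ we show that $\chi_d(\Omega_n)=n$ if and only if $n$ divides $d$. Second, we show that
\[ \chi_d(\Omega_n)=\Bigl(\frac{27}{16}\Bigr)^{n/4+o(n)}\qquad\text{whenever } d\leq0.622\,n. \]
The full statement is \tref{main}.

The definition comes from a game of~\cite{BCW,BCT}. Alice and Bob each receive a vertex and each name a
colour. They win if equal vertices get equal colours and adjacent vertices get different ones. A quantum
colouring of dimension $d$ lets them win with certainty using a maximally entangled state of local dimension
$d$; when $d=2^j$ this state is $j$ EPR pairs. Cameron, Montanaro, Newman, Severini and
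Winter~\cite[Proposition~1 and its proof]{CMNSW} established the converse. If the players always win using a
finite-dimensional pure state, then Alice's measurements, restricted to the support of her reduced density
matrix, form a quantum colouring and commute with that matrix. Nothing more about quantum information is
needed here.

It is known that $\chi_d(\Omega_n)\geq n$ for all $d$, with equality when $n$ divides $d$
(see~\cite{AHKS,WED}). Wocjan, Elphick and Darbari~\cite{WED} asked for the value of $\chi_d(\Omega_n)$ in the
other dimensions, and in particular whether $\chi_{n+1}(\Omega_n)=n$. Our first result answers the second of
these questions. For quantum colourings of the whole sphere, see Lalonde~\cite{Lal}.

At the other extreme, Frankl and R\"odl~\cite{FR} showed that $\chi(\Omega_n)$ grows exponentially. We take
logarithms to base two, let $h$ be the binary entropy function, and put
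\[ \gamma=1-h(1/4)=\tfrac14\log\tfrac{27}{16}=0.1887\ldots \]
When $n/4$ is a prime power, Frankl~\cite{Fra} and Ihringer and Tanaka~\cite{IT} determined the independence
number of $\Omega_n$, and their results give $\log\chi(\Omega_n)=\gamma n+O(\log n)$. A graph with an
orthogonal representation in $\mathbb{C}^d$ has chromatic number at most $(1+2\sqrt2)^{2d}$~\cite{CMNSW}.
Applying this to each colour, one finds for these $n$ that
\[ \log\chi_d(\Omega_n)\geq\gamma n-3.88\,d-O(\log n). \]
This is the best earlier bound we know of. It gives the right exponent only for $d=o(n)$, and gives nothing
once $d\geq n/20$.

Our second result rests on a rank version of the Frankl--R\"odl theorem, \tref{rank}. In its proof the rows of
a matrix are read from left to right and the columns from right to left. The use of opposite orders goes back
to Sgall~\cite{Sga}, and also appears in work of Rao and Yehudayoff~\cite{RY}. We combine it with
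coordinate-by-coordinate couplings in the style of Marton~\cite{Mar}.

\section{Some Colourings}

We start with the upper bounds. The first is standard.

\begin{lemma}\label{lem:balls}
  For all $d$ we have $\log\chi_d(\Omega_n)\leq\gamma n+O(\log n)$.
\end{lemma}

\proof
A Hamming ball of radius $n/4-1$ is an independent set, and contains a fraction $b=2^{-\gamma n-O(\log n)}$ of
the vertices. The expected number of vertices missed by $\lceil n/b\rceil$ random balls is at most
$2^ne^{-n}<1$.\qed

The second modifies the Fourier colouring of~\cite{AHKS}.

\begin{lemma}\label{lem:fourier}
  If $d\leq n$ then $\chi_d(\Omega_n)\leq d\,2^{n-d+2}$. If $n$ divides $d$ then $\chi_d(\Omega_n)\leq n$.
\end{lemma}

\proof
Let $d\leq n$, and index the first $d$ coordinates by $\mathbb{Z}_d$. The unitary Fourier transform $\Phi$ of
$\mathbb{Z}_d$ has eigenvalues $\pm1$ on even functions and $\pm i$ on odd functions. Let $K$ multiply even
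functions by $i$ and fix odd ones. Then
\[ U=\sqrt{d/n}\,\Phi+\sqrt{1-d/n}\,K \]
is unitary, and $|U_{aj}|^2=1/n$ unless $j=\pm a$.

For each vertex $x$, the vectors $\phi_a(x)=(U_{aj}x_j)_{j\in\mathbb{Z}_d}$ form an orthonormal basis. Give the
projection onto $\phi_a(x)$ a colour that records $a$, the entries $x_a$ and $x_{-a}$, and the last $n-d$
entries of $x$. Suppose that $x$ and $y$ are adjacent and share this colour. They differ in $n/2$ positions
$j$, all with $|U_{aj}|^2=1/n$, and so
\[ \ip{\phi_a(x)}{\phi_a(y)}=\sum_j|U_{aj}|^2x_jy_j=1-2\cdot\frac n2\cdot\frac1n=0. \]
When $d=n$ we have $U=\Phi$, and the colour need only record $a$. Direct sums give the multiples of $n$.\qed

\section{Colouring with $n$ Colours}

Godsil and Newman combine the equality case of the Delsarte--Hoffman bound with the vanishing of a colour
class on a neighbourhood, and finish with a computer search. We start from the same two facts, applied to
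projections. No computation is needed, even for $d=1$.

\begin{lemma}\label{lem:exact}
  We have $\chi_d(\Omega_n)\geq n$. If equality holds and $n\geq12$, then $n$ divides $d$.
\end{lemma}

\proof
We work on the vertices with $\prod_ix_i=1$; their neighbours have the same property. The functions
$x_S=\prod_{i\in S}x_i$, with $S$ identified with its complement, are an orthonormal basis of eigenvectors for
the operator that averages over neighbours. The eigenvalue $\lambda_S$ is zero if $|S|$ is odd, and is
$(-1)^j\binom{n/2}{j}/\binom{n}{2j}$ if $|S|=2j$ (these are values of a Krawtchouk polynomial~\cite{Del}).
Among sets with $|S|\leq n/2$, the least value is $-1/(n-1)$, and it occurs only for $|S|=2$.

Take a colouring with $c$ colours and write $P^a_x=\sum_Sx_SC^a_S$. In the Frobenius norm we have
\[ \sum_S\|C^a_S\|^2=\tr C^a_\emptyset,\qquad \sum_S\lambda_S\|C^a_S\|^2=0, \]
and therefore $n\|C^a_\emptyset\|^2\leq\tr C^a_\emptyset$. Since $\sum_aC^a_\emptyset=I$,
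\[ 0\leq\sum_a\|C^a_\emptyset-I/c\|^2\leq d/n-d/c. \]
Hence $c\geq n$. If $c=n$ then equality holds throughout, and for each colour
\[ P_x=\frac1nI+\sum_{i<j}x_ix_jC_{ij}. \]
We put $C_{ji}=C_{ij}$.

Fix distinct $i,j,k,l$. Let $y$ be the entrywise product of $x$ with a vector $u$, where $u_l=-u_i$,
$u_k=-u_j$, and the other entries of $u$ are fixed and sum to zero. Then $P_xP_y=0$ for all four choices of
$u_i,u_j$. Taking the coefficient of $u_iu_j$ gives
\[ P_x\,(x_ix_jC_{ij}+x_kx_lC_{kl}-x_ix_kC_{ik}-x_jx_lC_{jl})=0. \]
This holds for all $x$. As $n>8$, the functions $x_S$ with $|S|\leq4$ are linearly independent. Let $p,q$ be
two further indices. The coefficients of $x_ix_jx_px_q$, $x_ix_p$ and $x_ix_j$ give
\[ C_{pq}C_{ij}=0,\qquad C_{pj}C_{ji}=C_{pk}C_{ki},\qquad \tfrac1nC_{ij}=C_{jk}C_{ki}+C_{il}C_{lj}. \]
By the second relation, $E_{ij}=C_{ik}C_{kj}$ does not depend on $k$. By the first,
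$E_{ij}^2=C_{ik}C_{kj}C_{il}C_{lj}=0$, so $\tr E_{ij}=0$. By the third, $\tr C_{ij}=0$. Thus the projection
$P_x$ has trace $d/n$, which must be an integer.\qed

\section{Matrices of Low Rank}

The \emph{support} of a matrix is the set of positions of its nonzero entries. In this section $Z$ is the
support of a matrix of rank at most $N$ over any field, and $\alpha$ and $\beta$ are nonnegative weights on the
rows and columns. The position $(x,y)$ has weight $(\alpha\times\beta)(x,y)=\alpha(x)\beta(y)$.

\begin{lemma}\label{lem:mix}
  If $\alpha=\sum_v\alpha_v$ and $\beta=\sum_v\beta_v$, with all terms nonnegative, then
  \[ \sum_v\sqrt{(\alpha_v\times\beta_v)(Z)}\leq N\sqrt{(\alpha\times\beta)(Z)}. \]
\end{lemma}

\proof
We delete columns in rounds. In round $i$, let $X_i$ be the set of rows that do not vanish on the remaining
columns, and stop if it is empty. Choose a row in $X_i$ whose remaining support $Y_i$ has least weight, and
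delete $Y_i$. Each chosen row is nonzero on a column where all earlier chosen rows vanish, so there are at
most $N$ rounds.

The sets $X_i\times Y_i$ cover $Z$. Every row of $X_i$ has support of weight at least $\beta(Y_i)$, so
$\alpha(X_i)\beta(Y_i)\leq(\alpha\times\beta)(Z)$. By Cauchy--Schwarz,
\[ \sum_v\sqrt{(\alpha_v\times\beta_v)(Z)}\leq\sum_i\sum_v\sqrt{\alpha_v(X_i)\beta_v(Y_i)}
   \leq\sum_i\sqrt{\alpha(X_i)\beta(Y_i)}, \]
and the result follows.\qed

\begin{lemma}\label{lem:degrees}
  Let $\rho(x)$ be the $\beta$-weight of the support of row $x$, and $\sigma(y)$ the $\alpha$-weight of the
  support of column $y$. The positions $(x,y)\in Z$ with $\rho(x)\sigma(y)\leq u$ have total weight at most
  $Nu$.
\end{lemma}

\proof
Among these positions choose $(x,y)$ with $\sigma(y)$ largest, and discard all those whose column lies in the
support of row $x$. A column $y'$ contributes at most $\beta(y')\sigma(y)$ to the discarded weight, so this
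weight is at most $\rho(x)\sigma(y)\leq u$. Repeat until nothing is left. The chosen positions are the diagonal
of a nonsingular triangular submatrix, so there are at most $N$ of them.\qed

\section{A Rank Bound}\label{sec:rank}

This section and the next two are devoted to the following result.

\begin{theorem}\label{thm:rank}
  Let $\eps>0$, and let $n$ be a sufficiently large multiple of four. Let $A$ be a set of vertices of
  $\Omega_n$ with $\log|A|\geq(h(1/4)+\eps)n$. Let $M$ be a matrix over any field, with rows and columns
  indexed by $A$, such that $M_{xx}\neq0$ for all $x$ and $M_{xy}=0$ whenever $x$ and $y$ are adjacent. Then
  \[ \rk M>2\log|A|-n-\eps n. \]
\end{theorem}

Halving $\eps$ and passing to a subset, we may assume that $\prod_ix_i$ is constant on $A$. All inner products
in $A$ are then multiples of four. We suppose that the conclusion fails; in particular $\rk M\leq n$. Implied
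constants may depend on $\eps$.

Let $Z$ be the support of $M$, and let $Z_s$ be the set of pairs in $Z$ with $\ip xy=s$. Our aim is to show
that $Z_0$ is not empty. We first find a large $Z_s$ with $s>0$. We then lower $s$, by long steps in
\sref{long} and by steps of four in \sref{short}.

Put $w=\lceil n^{1/3}\rceil$, and divide the coordinates into $L=\lceil n/w\rceil$ intervals of length at most
$w$, called \emph{windows}. A \emph{block} is an interval contained in a window. For a block $B$, we write
$x_{<B}$, $x_B$ and $x_{>B}$ for the parts of $x$ before, in and after $B$.

The first lemma is a form of correlation rounding (compare~\cite{RT}). In it we may reorder the coordinates,
and replace $M$ by a matrix of no larger rank indexed by all the vertices.

\begin{lemma}\label{lem:start}
  We may assume that for each window $W$ and each $l\in W$ there are strictly positive distributions $p_l$ and
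  $q_l$ on $\{\pm1\}$, depending only on $x_{<W}$ and on $y_{>W}$ respectively, such that the distributions
  $p(x)=\prod_lp_l(x_l)$ and $q(y)=\prod_lq_l(y_l)$ have these properties.
  \begin{enumerate}
  \item[(a)] If $(x,y)\in Z$, then $\ip xy$ is a nonzero multiple of four, and $p(x)$ and $q(y)$ are at most
    $8/|A|$.
  \item[(b)] For some $s>0$ we have $(p\times q)(Z_s)\geq2^{-O(w)}$.
  \end{enumerate}
\end{lemma}

\proof
Let $x$ be uniform on $A$, and order the coordinates at random. Let $e_j$ be the average entropy of the $j$th
coordinate given the earlier ones. Then $1\geq e_1\geq\dots\geq e_n\geq0$ and $\sum_je_j=\log|A|$. Replacing
each $e_j$ by the first term of its window raises the sum by at most $w$. The same holds backwards, so in some
order
\[ \sum_W\sum_{l\in W}\bigl(H(x_l\mid x_{<W})+H(x_l\mid x_{>W})\bigr)\leq2\log|A|+2w. \]
Let $p_l$ and $q_l$ be the conditional distributions appearing here, defined arbitrarily where the condition
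never occurs. To make them positive, mix each with the uniform distribution, giving the latter weight $1/n$.
This lowers $p(x)$ and $q(x)$ by a factor of at most four.

The function $\varphi=-\log(|A|^2pq)$ now has mean at most $2w+4$ on $A$. The functions $|A|p$ and $|A|q$ have
mean at most one, and $\varphi+|A|p+|A|q\geq0$. By Markov's inequality there is a set $A'$ of at least $|A|/4$
elements of $A$ on which $\varphi\leq4w+12$ and $p,q\leq8/|A|$. Restrict $M$ to $A'\times A'$ and extend it by
zeros. This gives (a).

Apply \lref{mix}, splitting $p$ and $q$ into point masses. The diagonal of $M$ is nonzero on $A'$, so
\[ n\sqrt{(p\times q)(Z)}\geq\sum_{v\in A'}\sqrt{p(v)q(v)}\geq2^{-2w-8}. \]
Hence (b) holds for some $s\neq0$. If $s<0$, replace $y$ by $-y$ in both $M$ and $q$.\qed

Next we define a family of couplings of $p$ and $q$. Fix $0<\eta<1/2$ with $h(\eta)+5\eta<\eps/2$, and put
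\[ R=\lceil\log(1/\eta)\rceil,\qquad \delta=\eta^{2^{R+1}}. \]
Let $\bar p_l$ and $\bar q_l$ be the smaller of the two values of $p_l$ and of $q_l$. Call $l$ \emph{free} if
both are at least $\eta$. For $l\in W$ this depends only on $x_{<W}$ and $y_{>W}$.

Given a positive distribution $\pi$ on $\{\pm1\}^2$, put $\tau=\pi(1,1)+\pi(-1,-1)$ and
$\theta(a)=\pi(a,a)/\tau$, and define
\begin{equation}\label{star}
  \pi^*(a,b)=\pi(a,b)\,\mathbf{1}[a\neq b]+\tau\,\theta(a)\theta(b).
\end{equation}
Then $\pi^*$ has the same marginals as $\pi$, and its smaller diagonal entry is at most half that of $\pi$.
Also $\pi^*(a,b)\geq\pi(a,b)^2$.

A \emph{plan} $r$ assigns an integer $r(W)\in[0,R]$ to each window. For a free $l\in W$, let $\pi_l$ be the
result of applying \eqref{star} to $p_l\times q_l$ a total of $r(W)$ times. All its entries are at least
$\delta$. For other $l$, let $\pi_l=p_l\times q_l$. If $r(W)=R$ then in both cases $\pi_l$ has a diagonal entry
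at most $\eta$, whence
\begin{equation}\label{far}
  \pi_l(1,-1)+\pi_l(-1,1)\geq\bar p_l+\bar q_l-2\eta.
\end{equation}
Define
\[ Q(x,y)=\prod_l\pi_l(x_l,y_l)=p(x)\prod_l\pi_l(y_l\mid x_l). \]
The last expression is the law obtained by drawing $x$ from $p$ and then drawing $y$ from right to left. So $Q$
is a probability distribution with first marginal $p$. For a block $B$, put $\pi_B=\prod_{l\in B}\pi_l$. Under
$Q$, the law of $y_B$ given $x$ and $y_{>B}$ is $\pi_B(\cdot\mid x_B)$. Symmetrically, the second marginal is
$q$, and the law of $x_B$ given $y$ and $x_{<B}$ is $\pi_B(\cdot\mid y_B)$.

A \emph{box} at $B$ is the set of pairs with given values of $x_{<B}$ and $y_{>B}$. It is the product of a set
of rows and a set of columns. On a box the distribution $\pi_B$ is fixed, the coordinates after $B$ involve
only $x$, and those before $B$ involve only $y$. So on each box there are functions $\alpha,\beta,f,g$ with
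\begin{equation}\label{box}
  Q(x,y)=\alpha(x)\beta(y)\,\pi_B(x_B,y_B),\qquad \ip xy=f(x)+g(y)+\ip{x_B}{y_B}.
\end{equation}
Here $f$ and $g$ are partial inner products, and each takes at most $2n+1$ values.

We measure the size of $Z_s$ by
\[ \Delta=\Delta(r,s)=-\log Q(Z_s). \]
When this is finite, let $\mu$ be $Q$ conditioned on $Z_s$. Then $\Delta$ is the relative entropy
$D(\mu\,\|\,Q)$. From now on $(x,y)$ has law $\mu$. If $U$ and $V$ are functions of $(x,y)$, and $\pi$ is a
distribution determined by $V$, then $D(U\mid V\,\|\,\pi)$ denotes the mean relative entropy of the law of $U$
given $V$ with respect to $\pi$. Conditioning on a further variable $V'$ raises this quantity by
$I(U;V'\mid V)$, which lies between $0$ and $H(V')$. For this, the chain rule and Pinsker's inequality,
see~\cite{CT}. Put
\begin{align*}
  D_B&=D\bigl(x_B,y_B\mid x_{<B},y_{>B}\,\|\,\pi_B\bigr),\\
  D'_B&=D\bigl(y_B\mid x,y_{>B}\,\|\,\pi_B(\cdot\mid x_B)\bigr),\\
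  D''_B&=D\bigl(x_B\mid y,x_{<B}\,\|\,\pi_B(\cdot\mid y_B)\bigr).
\end{align*}

\begin{lemma}\label{lem:chain}
  For any partition of the coordinates into blocks,
  \[ \sum_BD'_B\leq\Delta,\qquad \sum_BD''_B\leq\Delta,\qquad \sum_BD_B\leq2\Delta/\delta. \]
\end{lemma}

\proof
The first two bounds are the chain rule. For the third, we claim that if $\pi=\pi_l$ and $\nu$ is any
distribution on $\{\pm1\}^2$, then
\begin{equation}\label{bl}
  D(\nu^1\,\|\,\pi^1)+D(\nu^2\,\|\,\pi^2)\leq(2-\delta)\,D(\nu\,\|\,\pi),
\end{equation}
where superscripts denote marginals. If $\pi$ is a product, this holds with $1$ in place of $2-\delta$, since
mutual information is nonnegative.

For free $l$ we use the comparison argument of Holley and Stroock~\cite{HS}. Put $\phi=\nu/\pi$, and consider
the nonnegative function $\phi\ln(\phi/a)-\phi+a$. Let $J_\lambda$ be the infimum of its mean under a
distribution $\lambda$, over constants $a>0$. Let $J^i_\lambda$ be the infimum over positive functions $a$ of
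the $i$th coordinate. Up to the factor $\ln2$, we have $J_\pi=D(\nu\,\|\,\pi)$ and
$J^i_\pi=D(\nu\,\|\,\pi)-D(\nu^i\,\|\,\pi^i)$. Let $\lambda$ be uniform. By the product case and homogeneity in
$\phi$, we have $J_\lambda\leq J^1_\lambda+J^2_\lambda$. Since $4\delta\lambda\leq\pi\leq4\lambda$, it follows
that $\delta J_\pi\leq J^1_\pi+J^2_\pi$. This is \eqref{bl}.

Now \eqref{bl} also holds for $\pi=\pi_B$. To see this, expand the left side by the chain rule, condition each
term on the earlier coordinates of both vectors, and apply \eqref{bl} to each coordinate. Using this in every
box at $B$ gives
\begin{align*}
  \delta D_B&\leq D\bigl(y_B\mid x_{<B},x_B,y_{>B}\,\|\,\pi_B(\cdot\mid x_B)\bigr)
               +D\bigl(x_B\mid x_{<B},y_B,y_{>B}\,\|\,\pi_B(\cdot\mid y_B)\bigr)\\
            &\leq D'_B+D''_B,
\end{align*}
and we sum over $B$.\qed

\begin{lemma}\label{lem:entropy}
  If $\Delta\leq n^{3/4}$, then $\sum_l\E\,h(\bar p_l)$ and $\sum_l\E\,h(\bar q_l)$ are both at least
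  $\log|A|-o(n)$.
\end{lemma}

\proof
The law of $x$ has relative entropy at most $\Delta$ with respect to $p$. By \lref{start}(a), this gives
$H(x)\geq\log|A|-3-\Delta$. By the chain rule and Pinsker's inequality, the total variation distance between
$p_l$ and the law of $x_l$ given $x_1,\dots,x_{l-1}$ is $o(1)$, on average over $l$ and $x$. As $h$ is
uniformly continuous, $H(x)=\sum_l\E\,h(\bar p_l)+o(n)$. The argument for $y$ is the same.\qed

\section{Lowering the Inner Product}\label{sec:long}

Applying \eqref{star} in a window moves $x$ and $y$ apart. Since $M$ has low rank, they can be kept in its
support at small cost.

\begin{lemma}\label{lem:step}
  Suppose that $\Delta(r,s)$ is finite and $r(W)<R$, and let $r^*$ be obtained by raising $r(W)$ by one. Then
  for some $s^*$ with $s-2w\leq s^*\leq s$,
  \[ \Delta(r^*,s^*)\leq\Delta(r,s)+D_W+O(\log n). \]
\end{lemma}

\proof
We use \eqref{box} with $B=W$. For $(x,y)\in Z_s$, let $G$ be the set of free $l\in W$ with $x_l=y_l$, let
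$v=x_G$, and let
\[ \xi=\bigl(x_{<W},\,y_{>W},\,G,\,x_{W\setminus G},\,y_{W\setminus G},\,f(x),\,g(y)\bigr). \]
Fix a value of $\xi$ that occurs. Let $X_\xi$ be the set of all rows with the given $x_{<W}$,
$x_{W\setminus G}$ and $f(x)$, and define $Y_\xi$ in the same way. A pair in $X_\xi\times Y_\xi$ has inner
product $s-|G|+\ip{x_G}{y_G}$, which lies in $[s-2w,s]$. With $\tau_l$ and $\theta_l$ obtained from $\pi_l$ as
in \eqref{star}, put
\[ \theta=\prod_{l\in G}\theta_l,\qquad
   K_\xi=\prod_{l\in G}\tau_l\prod_{l\in W\setminus G}\pi_l(x_l,y_l). \]
Let $Q^*$ be the distribution given by $r^*$. It has the same factors $\alpha$ and $\beta$ as $Q$. Expanding
the product of \eqref{star} over the free coordinates of $W$, we find that
\begin{equation}\label{expand}
  Q^*(x,y)\geq\sum_{\xi:\,(x,y)\in X_\xi\times Y_\xi}K_\xi\,\alpha(x)\theta(x_G)\,\beta(y)\theta(y_G),
\end{equation}
because different terms on the right have different sets $G$.

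For fixed $\xi$, let $\alpha_v$ be the restriction of $\theta(v)\alpha$ to the rows of $X_\xi$ with $x_G=v$,
and define $\beta_v$ in the same way. Then
\[ K_\xi\,(\alpha_v\times\beta_v)(Z)=2^{-\Delta}\,\theta(v)\,\mu(\xi,v). \]
Sum \eqref{expand} over $Z$, and apply \lref{mix} for each $\xi$. This gives
\begin{align*}
  \sum_{s^*=s-2w}^{s}Q^*(Z_{s^*})
   &\geq n^{-2}\,2^{-\Delta}\sum_\xi\mu(\xi)\Bigl(\sum_v\sqrt{\theta(v)\mu(v\mid\xi)}\Bigr)^2\\
   &\geq n^{-2}\,2^{-\Delta-D(v\mid\xi\,\|\,\theta)},
\end{align*}
where the last step uses Jensen's inequality twice.

Under $\pi_W$, the law of $v$ given $G$, $x_{W\setminus G}$ and $y_{W\setminus G}$ is $\theta$. So if $f(x)$
and $g(y)$ were left out of $\xi$, the chain rule would bound $D(v\mid\xi\,\|\,\theta)$ by $D_W$. Including
them adds at most $2\log(2n+1)$. We take $s^*$ with $Q^*(Z_{s^*})$ largest.\qed

The next lemma is the only place where the threshold $h(1/4)$ is used.

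\begin{lemma}\label{lem:near}
  There are a plan $r$ and an integer $s$ with $0<s\leq2w$ such that $\Delta(r,s)=O(n^{2/3}\log n)$.
\end{lemma}

\proof
Start with $r=0$ and the positive $s$ of \lref{start}(b), so that $\Delta=O(w)$. While more than $\eta L$
windows have $r(W)<R$, \lref{chain} provides one of them with $D_W\leq2\Delta/(\delta\eta L)$, and we apply
\lref{step} to it. There are at most $RL$ steps. Each multiplies $\Delta$ by at most $1+2/(\delta\eta L)$ and
then adds $O(\log n)$. Hence at all times
\[ \Delta\leq e^{2R/(\delta\eta)}\,O(w+RL\log n)=O(n^{2/3}\log n). \]

At the end, \eqref{far} holds for all but at most $\eta n+w$ coordinates. By \lref{chain} for blocks of length
one, and Pinsker's inequality,
\[ \frac{n-s}2=\sum_l\mu(x_l\neq y_l)\geq\sum_l\E(\bar p_l+\bar q_l)-3\eta n-o(n). \]
By concavity, $h(u)\leq h(1/4)+(u-1/4)\log3$. Since $\log3<2$, \lref{entropy} shows that $\sum_l\E\,\bar p_l$
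and $\sum_l\E\,\bar q_l$ are at least $(1/4+\eps/2)n$. As $3\eta<\eps$, the final value of $s$ is negative. No
step lowers $s$ by more than $2w$, so the last positive value is as required.\qed

\section{Finding a Triangular Submatrix}\label{sec:short}

So far we have used only that $\rk M\leq n$. The last steps need the full assumption
$\rk M\leq2\log|A|-n-\eps n$.

\begin{lemma}\label{lem:four}
  If $\Delta(r,s)\leq n^{3/4}$, then $\Delta(r,s-4)\leq\Delta(r,s)+O(\log n)$.
\end{lemma}

\proof
Put $t=\lceil1/(\delta\eta)\rceil$, and choose a constant $m$ with $t(1-(\eta/t)^{2t})^m\leq\eta$. Partition
the coordinates into at most $2n/t$ blocks of length at most $t$.

Draw $(x,y)$ from $\mu$. A \emph{trial} at a block $B$ draws a column $y'$ from $\mu(\cdot\mid x,y_{>B})$, and
then a row $x'$ from $\mu(\cdot\mid y',x_{<B})$. Both $(x,y')$ and $(x',y')$ have law $\mu$, and they lie in
the same box at $B$ as $(x,y)$. We run $m$ trials at every block, independently given $(x,y)$. Call the outcome
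a \emph{success} if there are two different trials $(x',y')$ and $(x'',y'')$, the second at the same block as
the first or an earlier one, with $(x',y'')\in Z_{s-4}$. We bound the probability of success from below and
from above.

For the lower bound, let $F$ be the set of free coordinates of a block $B$. Suppose that $x_a=y_a$ for some
$a\in F$, and let $b_1,\dots,b_k$ be the elements of $F$ at which $x$ and $y$ differ. Form a list of $|F|$
pairs of sets $(S_i,T_i)$. It begins with
\[ \bigl(\{a,b_1,\dots,b_{i-1}\},\{a,b_i\}\bigr)\quad(1\leq i\leq k),\qquad
   \bigl(\{a,b_1,\dots,b_k\},\{a\}\bigr), \]
and continues with $(\{l\},\{l\})$ for each remaining $l\in F$. Then
\begin{equation}\label{list}
  \sum_{l\in S_i\cap T_j}x_ly_l=\begin{cases}1,&i=j,\\0,&i>j.\end{cases}
\end{equation}
A trial \emph{realizes} $(S,T)$ if, within $B$, the row $x'$ differs from $x$ exactly on $S$ and the column
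$y'$ differs from $y$ exactly on $T$. Call $B$ \emph{complete} if such an $a$ exists and every pair on the list
is realized. (To be definite, take the least $a$ and keep the natural order.)

We compare the trials at $B$ with an ideal experiment. In it the box has the same law, $(x_B,y_B)$ is drawn
from $\pi_B$, and each trial draws $y'_B$ from $\pi_B(\cdot\mid x_B)$ and then $x'_B$ from
$\pi_B(\cdot\mid y'_B)$. By Pinsker's inequality, the two joint laws of the box and all the entries in $B$
differ in total variation by at most
\[ \sqrt{D_B}+m\sqrt{D'_B}+m\sqrt{D''_B}. \]
By \lref{chain}, these errors have sum $O(\sqrt{n\Delta})=o(n)$.

In the ideal experiment, $p_l(x_l)$ and $q_l(y_l)$ are at least $\eta/t$ for all $l\in B$, except with
probability $2\eta$. When this holds, a trial realizes any given pair of subsets of $F$ with probability at
least $(\eta/t)^{2t}$, since $\delta\geq\eta/t$. So some pair on the list is missed with probability at most
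$3\eta$. Given the box, the probability that no $a$ exists is at most $(1-\delta)^{|F|}$, and
$|F|(1-\delta)^{|F|}\leq1/\delta$. It follows that, in the real experiment, the expected number of free
coordinates in incomplete blocks is at most
\[ 3\eta n+\frac{2n}{t\delta}+o(n)\leq5\eta n+o(n). \]

The indicator that $l$ is free is at least $h(\bar p_l)+h(\bar q_l)-1-h(\eta)$. By \lref{entropy}, the number
$N$ of free coordinates in complete blocks therefore satisfies
\[ \E N\geq2\log|A|-n-(h(\eta)+5\eta)n-o(n)\geq\rk M+\eps n/3. \]
Since $N\leq n$, we have $N>\rk M$ with probability at least $\eps/3$.

Suppose this happens. Choose a realizing trial for each pair on the list of each complete block. Number these
trials $(x^1,y^1),\dots,(x^N,y^N)$, taking the blocks from left to right and each list in order. The vector
$x^i-x$ vanishes before the block of trial $i$, and $y^j-y$ vanishes after the block of trial $j$. Together
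with \eqref{list}, this shows that $\ip{x^i-x}{y^j-y}$ is $4$ for $i=j$ and $0$ for $i>j$. As
$\ip x{y^j}=\ip xy$, we have
\[ \ip{x^i}{y^j}=\ip{x^i}y+\ip{x^i-x}{y^j-y}. \]
This equals $s$ for $j=i$, and hence equals $s-4$ for $j<i$. The $N\times N$ matrix $(M_{x^iy^j})$ has nonzero
diagonal and rank less than $N$, so it has a nonzero entry with $j<i$. Thus success has probability at least
$\eps/3$.

For the upper bound, fix two trials as in the definition of success, with $(x',y')$ at $B$. Given $x$ and
$y_{>B}$, the column $y''$ has law $\mu(\cdot\mid x,y_{>B})$ and is independent of $(x',y')$. So given
$(x,y')$, the vectors $x'$ and $y''$ are independent, with laws $\mu(\cdot\mid y',x_{<B})$ and
$\mu(\cdot\mid x,y'_{>B})$.

Condition on the box $\cX$ at $B$, and put $z=Q(Z_s\cap\cX)$. The ratio of $\pi_l$ to $p_l\times q_l$ lies
between $\delta$ and $1/\delta$. By \eqref{box}, then, $Q$ agrees on $\cX$ with some product weight
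$\tilde\alpha\times\tilde\beta$ up to a bounded factor. Next, group the rows of $\cX$ according to $x_B$ and
$f(x)$. Within a group, the condition $\ip xy=s$ involves only the column. Hence $Z_s\cap\cX$ is the support of
a matrix of rank at most $2^t(2n+1)n=O(n^2)$.

Apply \lref{degrees} to this matrix, with the weights $\tilde\alpha$ and $\tilde\beta$. It shows that
$\rho(x)\sigma(y')>z/n^5$, except with conditional probability $O(n^{-3})$. For any $(x,y')$ satisfying this
inequality, $(x',y'')$ takes a given value $(u,v)\in\cX$ with probability
\[ O\biggl(\frac{\tilde\alpha(u)}{\sigma(y')}\cdot\frac{\tilde\beta(v)}{\rho(x)}\biggr)
   =O\bigl(n^5\,Q(u,v)/z\bigr). \]
The box $\cX$ has probability $2^\Delta z$. Summing over the boxes and over the $O(n^2)$ pairs of trials, we
conclude that
\[ \eps/3\leq O\bigl(n^{-1}+n^7\,2^\Delta\,Q(Z_{s-4})\bigr). \]
The result follows.\qed

We can now finish the proof of \tref{rank}. Take $r$ and $s$ from \lref{near}. Since $Z_s$ is not empty, $s$ is
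a multiple of four. Apply \lref{four} a total of $s/4$ times; this is allowed because $\Delta$ remains
$O(n^{2/3}\log n)$. We find that $Q(Z_0)>0$, which contradicts \lref{start}(a).\qed

\section{Main Result}

It remains to put the bounds together.

\begin{theorem}\label{thm:main}
  Let $n$ be a multiple of four.
  \begin{enumerate}
  \item[(a)] We have $\chi_d(\Omega_n)=n$ if and only if $n\leq8$ or $n$ divides $d$.
  \item[(b)] Uniformly for $1\leq d\leq n$,
    \[ \min\Bigl\{\gamma n,\frac{n-d}2\Bigr\}-o(n)\leq\log\chi_d(\Omega_n)
       \leq\min\{\gamma n,\,n-d\}+O(\log n). \]
    In particular, $\log\chi_d(\Omega_n)=(\gamma+o(1))n$ for all $d\leq(1-2\gamma)n=(0.6225\ldots)n$.
  \end{enumerate}
\end{theorem}

\proof
Part (a) follows from Lemmas~\ref{lem:fourier} and~\ref{lem:exact}, together with the $n$-colourings of
$\Omega_4$ and $\Omega_8$ in~\cite{GN}. The upper bound in (b) follows from Lemmas~\ref{lem:balls}
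and~\ref{lem:fourier}.

For the lower bound, fix $\eps>0$ and take a colouring of dimension $d$ with $c$ colours. For some colour $a$,
the set $A$ of vertices with $P^a_x\neq0$ has size at least $2^n/c$. Choose a unit vector in the range of each
of these projections. Their Gram matrix has rank at most $d$, has ones on the diagonal, and vanishes on
adjacent pairs. By \tref{rank}, for large $n$ either $\log c>(\gamma-\eps)n$ or $d>n-2\log c-\eps n$.\qed

In terms of the game, the loss of a single EPR pair removes the whole advantage of entanglement, to leading
order.

\begin{corollary}
  Let $n=2^k$ with $k\geq4$. Suppose that Alice and Bob always win, using a finite-dimensional pure state whose
  entropy of entanglement is at most $k-1$. Then they cannot restrict their answers to $k$ bits. They need
  $(\gamma-o(1))2^k$ bits, and $(\gamma+o(1))2^k$ bits are enough with no entanglement.
\end{corollary}

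\proof
The largest eigenvalue of Alice's reduced density matrix is at least $2^{-(k-1)}$, so its eigenspace has
dimension at most $n/2$. Her projections preserve this eigenspace, and so restrict to a quantum colouring on
it. Now apply \tref{main}.\qed

\section{Further Bounds}

We have not determined the exponent for $(1-2\gamma)n<d<n$. In this range the main terms in \tref{main}(b)
differ by a factor of at most two, and the lower bound says nothing when $n-d=o(n)$. We conjecture that the
upper bound is the truth, that is,
\[ \log\chi_d(\Omega_n)=\min\{\gamma n,\,n-d\}+o(n)\qquad(1\leq d\leq n). \]

This cannot be proved by improving \tref{rank} as it stands, because both of its constants are best possible.
A ball of radius $n/4-1$ carries the all-ones matrix, so the threshold $h(1/4)$ cannot be lowered. For the rank
bound, let $n\equiv4\pmod8$ and regard the vertices as subsets of $[n]$. For $n/2\leq m<n$, take a binary linear
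code of dimension $m$ that has only even weights and contains its dual. Let $A$ be the larger of its two
classes of weights modulo four. Adjacent elements of $A$ have odd intersection, so the matrix
$M_{xy}=1+|x\cap y|$ over $\mathbb{F}_2$ has nonzero diagonal and vanishes on adjacent pairs. Its rank is at
most
\[ 2m-n+1\leq2\log|A|-n+3. \]
A proof of the conjecture along these lines must therefore make use of the field.

\begin{thebibliography}{99}

\bibitem{AHKS}
D.~Avis, J.~Hasegawa, Y.~Kikuchi, and Y.~Sasaki.
\newblock A quantum protocol to win the graph colouring game on all Hadamard graphs.
\newblock {\em IEICE Trans. Fundamentals}, E89-A(5):1378--1381, 2006.

\bibitem{BCT}
G.~Brassard, R.~Cleve, and A.~Tapp.
\newblock Cost of exactly simulating quantum entanglement with classical communication.
\newblock {\em Phys. Rev. Lett.}, 83(9):1874--1877, 1999.

\bibitem{BCW}
H.~Buhrman, R.~Cleve, and A.~Wigderson.
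\newblock Quantum vs. classical communication and computation.
\newblock In {\em Proc. 30th ACM Symposium on Theory of Computing}, pages 63--68, 1998.

\bibitem{CMNSW}
P.~J. Cameron, A.~Montanaro, M.~W. Newman, S.~Severini, and A.~Winter.
\newblock On the quantum chromatic number of a graph.
\newblock {\em Electron. J. Combin.}, 14:R81, 2007.

\bibitem{CT}
T.~M. Cover and J.~A. Thomas.
\newblock {\em Elements of Information Theory}.
\newblock Wiley, second edition, 2006.

\bibitem{Del}
P.~Delsarte.
\newblock An algebraic approach to the association schemes of coding theory.
\newblock {\em Philips Res. Rep. Suppl.}, (10), 1973.

\bibitem{Fra}
P.~Frankl.
\newblock Orthogonal vectors in the $n$-dimensional cube and codes with missing distances.
\newblock {\em Combinatorica}, 6:279--285, 1986.

\bibitem{FR}
P.~Frankl and V.~R\"odl.
\newblock Forbidden intersections.
\newblock {\em Trans. Amer. Math. Soc.}, 300(1):259--286, 1987.

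\bibitem{GN}
C.~D. Godsil and M.~W. Newman.
\newblock Colouring an orthogonality graph.
\newblock 2005. Available as \texttt{arXiv:math/0509151}.

\bibitem{HS}
R.~Holley and D.~Stroock.
\newblock Logarithmic Sobolev inequalities and stochastic Ising models.
\newblock {\em J. Statist. Phys.}, 46:1159--1194, 1987.

\bibitem{IT}
F.~Ihringer and H.~Tanaka.
\newblock The independence number of the orthogonality graph in dimension $2^k$.
\newblock 2019. Available as \texttt{arXiv:1901.04860}.

\bibitem{Lal}
O.~Lalonde.
\newblock Quantum colorings of spheres.
\newblock 2026. Available as \texttt{arXiv:2606.10872}.

\bibitem{Mar}
K.~Marton.
\newblock A simple proof of the blowing-up lemma.
\newblock {\em IEEE Trans. Inform. Theory}, 32(3):445--446, 1986.

\bibitem{RT}
P.~Raghavendra and N.~Tan.
\newblock Approximating CSPs with global cardinality constraints using SDP hierarchies.
\newblock In {\em Proc. 23rd ACM--SIAM Symposium on Discrete Algorithms}, pages 373--387, 2012.

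\bibitem{RY}
A.~Rao and A.~Yehudayoff.
\newblock Anticoncentration and the exact gap-Hamming problem.
\newblock {\em SIAM J. Discrete Math.}, 36(2):1071--1092, 2022.

\bibitem{Sga}
J.~Sgall.
\newblock Bounds on pairs of families with restricted intersections.
\newblock {\em Combinatorica}, 19(4):555--566, 1999.

\bibitem{WED}
P.~Wocjan, C.~Elphick, and P.~Darbari.
\newblock Spectral lower bounds for the quantum chromatic number of a graph, Part II.
\newblock 2019. Available as \texttt{arXiv:1910.07336}.

\end{thebibliography}

\end{document}
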